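\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\Th}{Th}
\newcommand\s{\subseteq}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\cN{\mathcal N}
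\newcommand\cH{\mathcal H}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbb T}

\begin{document}
\title{Ketonen's question without resurrection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rinot, You and Yuan showed that a weakly compact cardinal with a uniform indecomposable ultrafilter may fail to be measurable. In their model, a distributive forcing restores measurability. From the same hypothesis, we obtain such a cardinal in a model none of whose outer models has a measurable cardinal. In this model there are no faintly baby measurable cardinals, and Player~II has no winning strategy in the Welch game of length $\omega+1$.

The last two conclusions are sharp. Player~II always wins the game of length $\omega$, and we prove in $\zfc$ that every such cardinal is $n$-baby measurable for all $n<\omega$.
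\end{abstract}
\subjclass[2010]{03E35, 03E55, 03E45, 03E05}
\keywords{Indecomposable ultrafilter, weakly compact cardinal, baby measurable cardinal, Welch game, outer model}
\maketitle

\section{Introduction}
\subsection{Approximations to measurability}
An ultrafilter over a cardinal $\kappa$ is \emph{indecomposable} iff every function from $\kappa$ to a smaller cardinal has countable range on some set in the ultrafilter. Silver \cite{Sil} asked whether an inaccessible cardinal with a uniform indecomposable ultrafilter has to be measurable. The answer is positive above a strongly compact cardinal, by Goldberg \cite{Gol}, and under $\textsf{PFA}$, by Lambie-Hanson, Rinot and Zhang \cite{LRZ}. In general it is negative, by Sheard \cite{She}.

Ketonen asked the same question for weakly compact cardinals, after proving that a counterexample would be a Ramsey cardinal (see \cite[\S1]{RYY}). Rinot, You and Yuan \cite{RYY} recently forced a counterexample from one measurable cardinal. Their cardinal $\kappa$ misses measurability only narrowly: it becomes measurable again in a forcing extension with no new subsets of $\kappa$. This is essential to their proof, since their ultrafilter is a limit of measures taken from such extensions. It leaves open the possibility that Ketonen's question has a positive answer up to forcing.

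\begin{q}\label{q1}
Suppose that $\kappa$ is weakly compact and carries a uniform indecomposable ultrafilter. Is $\kappa$ measurable in some outer model? How much of measurability must it have in the universe itself?
\end{q}

There are two established scales for the second half of the question. The first is the hierarchy of \emph{baby measurable} cardinals, which originates with Bovykin and McKenzie and was developed by Gitman and Schlicht \cite{GS}. It asks for models $N$ of size $\kappa$ with an external normal measure $u$ such that $(N,{\in},u)$ satisfies separation and collection. If these schemes are required for $\Sigma_n$-formulas, one gets the \emph{$n$-baby measurable} cardinals. The weakest notion requiring the full schemes is that of a \emph{faintly baby measurable} cardinal. Every locally measurable cardinal in the sense of Holy and L\"ucke \cite{HL} is faintly baby measurable. These notions depend only on $V_{\kappa+1}$, so the cardinal of \cite{RYY} has all of them.

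The second scale is given by the \emph{Welch games} of \cite{FMZ}, a variant of the games of \cite{HS}, in which Player~II has to keep extending a $\kappa$-complete filter to larger algebras. At a weakly compact cardinal she wins the game of length $\omega$, and at a measurable cardinal she wins all of them.

Our main result answers the first half of Question~\ref{q1} in the negative and gives an upper bound on both scales.

\begin{mainthm}\label{thma}
If a measurable cardinal is consistent, then there is a model of $\zfc+\gch$ in which a weakly compact cardinal $\kappa$ carries a uniform indecomposable ultrafilter, and all of the following hold:
\begin{enumerate}
\item no outer model has a measurable cardinal;
\item there are no faintly baby measurable cardinals;
\item Player~II has no winning strategy in the Welch game of length $\omega+1$ over $\kappa$.
\end{enumerate}
\end{mainthm}

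The hypothesis is optimal, by Donder \cite{Don}, and so is the length in Clause~(3). By \cite[\S5.1]{RYY}, at such a cardinal Player~I has no winning strategy in any Welch game of length below $\kappa^+$. So in our model the games of all lengths strictly between $\omega$ and $\kappa^+$ are undetermined. Our second result strengthens Ketonen's theorem and shows that Clause~(2) is optimal as well.

\begin{mainthm}\label{thmb}
A weakly compact cardinal that carries a uniform indecomposable ultrafilter is $n$-baby measurable for every $n<\omega$.
\end{mainthm}

\subsection{The method}
As in \cite{She} and \cite{RYY}, the ultrafilter is a limit along an ultrafilter over $\omega$. However, it is no longer a limit of measures. Over $\mathrm L[U]$, at each inaccessible $\alpha<\kappa$ we generically choose an integer $n$ and add a labelled club in $\alpha^+$. It is designed so that a measure over $\alpha$ can read a collapse of $\alpha^+$ from the labels by taking $n$ successive limits. No measure can coexist with such an object, whatever $n$ is. But when $n$ is a nonstandard integer the decoding never ends, and we are able to add a generic object for the ultraproduct of these posets.

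Several ingredients are borrowed. The systems of Section~\ref{seclabel} are indexed squares in the style of \cite{LH}, with an extra clause taken from Montalb\'an's true stages \cite{Mon}. Proving distributivity by means of definable hulls goes back to Jensen's coding theorem \cite{BJW}. The idea of defeating Player~II by shooting clubs that avoid canonical sets is due to Foreman, Magidor and Zeman \cite{FMZ}, who describe it for games of uncountable length. The only inner model theory we need is Kunen's.

\subsection{Organization of this paper}
Section~\ref{secprelim} contains definitions and standard facts. Sections \ref{seclocal} and \ref{seclabel} develop the tools: the former studies measures over small models in $\mathrm L[U]$, and the latter describes the decoding. Theorem~\ref{thma} is proved in Section~\ref{secmodel}. Theorem~\ref{thmb} is proved in Section~\ref{seczfc}, which depends only on Section~\ref{secprelim}.

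\section{Preliminaries}\label{secprelim}
For a set of ordinals $X$, let $\acc(X):=\{\beta\in X\mid\sup(X\cap\beta)=\beta>0\}$. We call a poset \emph{$\lambda$-distributive} iff any $\lambda$ many dense open sets have a dense intersection. The theory $\zfc^-$ omits the power set axiom and includes collection and the well-ordering principle. When a structure with additional predicates is said to satisfy $\zfc^-$, the predicates are allowed in the schemes. An \emph{outer model} of a model of $\zfc$ is a model of $\zfc$ with the same ordinals that includes it as a transitive submodel.

\begin{defn}
Suppose that $N$ is a transitive model of $\zfc^-$, or an increasing union of such models, and that $\alpha$ is a regular uncountable cardinal of $N$. An \emph{$N$-measure over $\alpha$} is an ultrafilter $u$ of the algebra $\mathcal P(\alpha)\cap N$ that contains the final segments of $\alpha$, and such that every regressive $f:\alpha\to\alpha$ in $N$ is constant on a set in $u$.
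\begin{itemize}
\item $u$ is \emph{amenable} iff $u\cap x\in N$ for every $x\in H(\alpha^+)^N$.
\item $u$ is \emph{countably complete} iff every countable subfamily of $u$, whether in $N$ or not, has a nonempty intersection.
\end{itemize}
\end{defn}

An $N$-measure contains the clubs of $N$ and is $\alpha$-complete for sequences in $N$. So it is countably complete whenever $H(\alpha^+)^N$ is closed under $\omega$-sequences.

\begin{defn}[see \cite{GS}]
Let $\alpha$ be an inaccessible cardinal.
\begin{itemize}
\item $\alpha$ is \emph{faintly baby measurable} iff for every $A\s\alpha$ there are a transitive $N$ of size $\alpha$ with $\alpha,A\in N$ and an $N$-measure $u$ over $\alpha$ such that $(N,{\in},u)\models\zfc^-$.
\item $\alpha$ is \emph{$n$-baby measurable} iff for every $A\s\alpha$ there are a transitive $N\models\zfc^-$ of size $\alpha$ with $\alpha,A\in N$ and ${}^{<\alpha}N\s N$, and an $N$-measure $u$ over $\alpha$ such that $(N,{\in},u)$ satisfies $\Sigma_n$-separation and $\Sigma_n$-collection.
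\end{itemize}
\end{defn}

\begin{defn}[\cite{FMZ}]
Let $\kappa$ be inaccessible. In the \emph{Welch game of length $\gamma$ over $\kappa$}, at each stage $\iota<\gamma$ Player~I picks a $\kappa$-complete subalgebra of $\mathcal P(\kappa)$ of size $\kappa$ that includes all singletons and his earlier moves. Player~II answers with a uniform $\kappa$-complete ultrafilter of this algebra that includes her earlier moves. She wins iff she is able to answer at all stages below $\gamma$.
\end{defn}

The next two facts are standard.

\begin{fact}\label{ultrapower}
Suppose that $\alpha$ is inaccessible, $N$ is a transitive model of $\zfc^-$ with largest cardinal $\alpha$, $u$ is an amenable $N$-measure over $\alpha$, and $\mathfrak A\in N$ is an expansion of $(V_\alpha,{\in})$. Let $\mathfrak A^*$ be the ultrapower of $\mathfrak A$ by $u$, formed with functions in $N$. It may be ill-founded, but \L o\'s's theorem holds, and:
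\begin{enumerate}
\item $H(\alpha^+)^{\mathfrak A^*}$ may be identified with $N$, and both $\mathfrak A^*$ and the identification are definable over $(N,{\in},u)$;
\item the identity function represents $\alpha$, which is Mahlo in $\mathfrak A^*$;
\item if $\pi\in N$ is a bijection from $\alpha$ to an ordinal $\gamma$, then $\xi\mapsto\otp(\pi[\xi])$ represents $\gamma$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fresh}
Suppose that $\alpha$ is regular and $\bP\times\bP$ has the $\alpha$-c.c. Then $\bP$ adds no new subset of $\alpha$ all of whose proper initial segments are in the ground model.
\end{fact}

A \emph{$\rho$-model} is an inner model $\mathrm L[W]$ in which $W$ is a normal measure over $\rho$. Every $\rho$-model satisfies $\gch$.

\begin{fact}[Kunen \cite{Kun}; see {\cite[\S20]{Kan}}]\label{rhomodel}
If $\rho<\rho'$, then any $\rho'$-model is an iterated ultrapower of any $\rho$-model. In particular, the two have the same $H(\rho^+)$.
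\end{fact}

\section{Interlude on local measures}\label{seclocal}
In this section and in Section~\ref{secmodel}, we assume that $V=\mathrm L[U]$, where $U$ is a normal measure over $\kappa$. Let $j:V\to M$ be the ultrapower map, and let $I$ be the set of inaccessible cardinals below $\kappa$. The word \emph{least} refers to the canonical well-ordering of $\mathrm L[U]$. We write $F_\lambda$ for the club filter over a regular cardinal $\lambda$.

\subsection{Cores}
\begin{defn}
A \emph{premodel} is a transitive set $\cN=\mathrm L_\gamma[W]$ with a distinguished element $W\in\cN$ such that:
\begin{itemize}
\item in $\cN$, $W$ is a normal measure over a cardinal $\rho=\rho^{\cN}$;
\item for some limit ordinal $\tau\le\rho$, called the \emph{type} of $\cN$, we have $\cN=\bigcup_{i<\tau}\cN_i$, where $\cN_i:=H(\rho^{+i+2})^{\cN}=(\mathrm L_{\rho^{+i+2}}[W])^{\cN}$ is a model of $\zfc^-$.
\end{itemize}
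It is \emph{iterable} iff all its iterated ultrapowers by $W$ are well-founded.
\end{defn}

Ultrapowers of $\cN$ are formed with functions in $\cN$, and we only use measures over cardinals that are at least the type of $\cN$. So the target $\cN'$ of an iteration map has the same type as $\cN$, and the map sends each $\cN_i$ elementarily into $\cN'_i$.

\begin{fact}[Kunen \cite{Kun}; see {\cite[\S\S19--20]{Kan}}]\label{kunen}
A premodel is iterable iff its iterates of countable length are well-founded. If $\cN$ is iterable and $\lambda>|\cN|$ is regular, then the $\lambda^{\text{th}}$ iterate of $\cN$ has the form $\mathrm L_o[F_\lambda]$, and its measure is $F_\lambda\cap\mathrm L_o[F_\lambda]$. Likewise, for regular $\lambda>\kappa^+$, the $\lambda^{\text{th}}$ iterate of $V$ is $\mathrm L[F_\lambda]$, and its measure is $F_\lambda\cap \mathrm L[F_\lambda]$.
\end{fact}

We denote the above ordinal $o$ by $o_\lambda(\cN)$. If $u$ is an amenable $\cN$-measure over $\alpha$, then its \emph{image} under an iteration map $\pi$ is $\bigcup\{\pi(u\cap x)\mid x\in H(\alpha^+)^{\cN}\}$, which is again an amenable measure.

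\begin{lemma}\label{mixed}
Suppose that $\cN=\mathrm L_\gamma[W]$ is a premodel of type $\tau$, $u$ is an amenable $\cN$-measure over some $\alpha\in[\tau,\rho^{\cN}]$, and both $u$ and $W$ are countably complete. Then every linear iteration of $\cN$ by images of $u$ and $W$, in any order, is well-founded. In particular, $\cN':=\ult(\cN,u)$ is iterable. Also, $o_\lambda(\cN)\le o_\lambda(\cN')$ for every regular $\lambda>|\cN|$.
\end{lemma}
\begin{proof}
This is the usual realization argument. An ill-founded iteration reflects to a countable ill-founded iteration of a countable structure that embeds elementarily into $(\cN,{\in},u)$. Along the latter iteration we maintain commuting $\Sigma_0$-elementary maps $k_\iota$ into $(\cN,{\in})$ such that $k_\iota(u_\iota\cap x)=u\cap k_\iota(x)$ whenever $k_\iota(x)\in H(\alpha^+)^{\cN}$, where $u_\iota$ is the current version of $u$. At a successor step, pick $\xi$ lying in the $k_\iota$-images of all sets in the measure being applied, and let $k_{\iota+1}([f]):=k_\iota(f)(\xi)$. At limit steps, take the direct limit. So all the iterates are well-founded, a contradiction.

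The inequality holds since the ultrapower map from $\cN$ to $\cN'$ induces an embedding between their $\lambda^{\text{th}}$ iterates.
\end{proof}

\begin{defn}
Let $\alpha$ be inaccessible. An \emph{$\alpha$-core} is an iterable premodel $\cN=\mathrm L_\gamma[W]$ of some type $\tau$ such that $\tau\le\alpha\le\rho^{\cN}$, and every element of $\cN$ is definable in some $(\cN_i,{\in},W)$ from ordinals below $\alpha$.
\end{defn}

\begin{lemma}\label{cores}
Suppose that $\cN$ is an $\alpha$-core, and that $\cN'$ is an iterable premodel of type at most $\alpha$ with $\rho^{\cN'}\ge\alpha$ and $(\alpha^+)^{\cN'}=(\alpha^+)^{\cN}$. Then $o_\lambda(\cN')\le o_\lambda(\cN)$ for all large regular $\lambda$. If $\cN'$ is an $\alpha$-core as well, then $\cN'=\cN$.
\end{lemma}
\begin{proof}
Let $\Th(\cN)$ be the set of triples $(i,\varphi,a)$ with $a\in{}^{<\omega}\alpha$ and $(\cN_i,{\in},W)\models\varphi(a)$. It is essentially a subset of $\alpha$, and it does not change when $\cN$ is iterated. Suppose that $o_\lambda(\cN)<o_\lambda(\cN')$. Then the $\lambda^{\text{th}}$ iterate of $\cN$, and hence $\Th(\cN)$, belongs to the $\lambda^{\text{th}}$ iterate of $\cN'$. As $\alpha\le\rho^{\cN'}$, we get $\Th(\cN)\in\cN'$. But $\cN$ is the transitive collapse of the term model built from $\Th(\cN)$. So $\cN$ belongs to $\cN'$ and has size $\alpha$ there, contradicting $(\alpha^+)^{\cN'}=(\alpha^+)^{\cN}$.

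If both are $\alpha$-cores, then by symmetry they have a common iterate. Hence $\Th(\cN)=\Th(\cN')$, and $\cN=\cN'$.
\end{proof}

\subsection{Definable hulls}
For $i<\kappa$, let $\cH_i:=H(\kappa^{+i+2})=\mathrm L_{\kappa^{+i+2}}[U]$. For an infinite ordinal $\alpha\le\kappa$, let $Y^\alpha_i$ be the set of elements definable in $(\cH_i,{\in},U)$ from ordinals below $\alpha$. For a limit ordinal $\tau\le\alpha$, let
$$Y^\alpha_{<\tau}:=\bigcup_{i<\tau}Y^\alpha_i.$$
If $i<i'<\alpha$, then $\cH_i\in Y^\alpha_{i'}$ and $Y^\alpha_i\s Y^\alpha_{i'}$. If also $\alpha\in Y^\alpha_{i'}$, then $Y^\alpha_i\in Y^\alpha_{i'}$. Thus $Y^\alpha_{<\tau}\cap\cH_i\prec\cH_i$ for all $i<\tau$. So, for inaccessible $\alpha$, the transitive collapse $\cN^\alpha_\tau$ of $Y^\alpha_{<\tau}$ is an $\alpha$-core of type $\tau$. It is iterable because it embeds, level by level, into $V$.

An object is \emph{lightface} iff it is definable in $(\cH_0,{\in},U)$ without parameters. Lightface objects belong to all of these hulls.

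\begin{defn}\label{deflocal}
Let $\alpha\in I$.
\begin{itemize}
\item $e_\alpha$ is the least bijection from $\alpha^+$ to $H(\alpha^+)$, and $H^\alpha_\beta:=e_\alpha[\beta]$.
\item $E_\alpha$ is the club of all $\beta\in(\alpha,\alpha^+)$ such that $H^\alpha_\beta\cap\alpha^+=\beta$ and $H^\alpha_\beta\prec(H(\alpha^+),{\in},e_\alpha)$.
\item A \emph{local measure at} $\beta\in E_\alpha$ is an amenable $H^\alpha_\beta$-measure $u$ over $\alpha$. For such a $u$, let
$$C_u:=\{\gamma\in E_\alpha\cap\beta\mid\forall x\in H^\alpha_\gamma\,(u\cap x\in H^\alpha_\gamma)\}.$$
\item $S_\alpha:=\{(\alpha^+)^{\cN}\mid\cN\text{ is an }\alpha\text{-core of type }\omega\text{ with }\rho^{\cN}=\alpha\}$.
\item An ordinal $\beta\in E_\alpha$ is \emph{free} iff $\beta\notin S_\alpha$, and either $\cf(\beta)<\alpha$ or there is no local measure at $\beta$.
\end{itemize}
\end{defn}

For $\beta\in E_\alpha$ the model $H^\alpha_\beta$ is transitive, and it is closed under $\omega$-sequences if $\cf(\beta)>\omega$.

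Every definition made for all $\alpha\in I$ is extended to $\alpha=\kappa$ by interpreting it in $M$. We write $H_\beta$ for $H^\kappa_\beta$. Since $H(\kappa^+)\s M$, the models $V$ and $M$ have the same $\kappa$-cores and the same local measures at each $\beta\in E_\kappa$. In $V$, consider the club
$$C_U:=\{\gamma\in E_\kappa\mid\forall x\in H_\gamma\,(U\cap x\in H_\gamma)\}.$$
For $\beta\in C_U$, the set $u:=U\cap H_\beta$ is a local measure at $\beta$, and $C_u=C_U\cap\beta$.

\begin{lemma}\label{free}
Suppose that $\alpha\in I$, $\tau\le\alpha$ is a limit ordinal, and $\alpha\in Y^\alpha_{<\tau}$. Then $\beta:=Y^\alpha_{<\tau}\cap\alpha^+$ is a free ordinal, and $\cf(\beta)=\cf(\tau)$.
\end{lemma}
\begin{proof}
Write $Y:=Y^\alpha_{<\tau}$ and $\cN:=\cN^\alpha_\tau$. As $\alpha+1\s Y$ and $e_\alpha\in Y$, we have $\beta\in E_\alpha$ and $H(\alpha^+)^{\cN}=H^\alpha_\beta$. For $i<\tau$, the set $Y^\alpha_i$ is an element of $Y$ of size $\alpha$, so $Y^\alpha_i\cap\alpha^+$ is bounded in $\beta$. Thus $\cf(\beta)=\cf(\tau)$. Since $\alpha<\kappa$ are both in $Y$, we have $\rho^{\cN}>\alpha$. So $\beta\notin S_\alpha$, by Lemma~\ref{cores}.

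Now suppose that $\tau=\alpha$ and that $u$ is a local measure at $\beta$. Then $Y$ is closed under $\omega$-sequences, so Lemma~\ref{mixed} applies to the ultrapower map $k:\cN\to\cN'$ given by $u$. By amenability, $(\alpha^+)^{\cN'}=\beta$. By Lemmas \ref{mixed} and \ref{cores}, $\cN$ and $\cN'$ have the same $\lambda^{\text{th}}$ iterate for a large regular $\lambda$. Let $\pi$ and $\pi'$ be the respective iteration maps. Both $\pi$ and $\pi'\circ k$ fix the ordinals below $\alpha$, and both send each $\cN_i$ elementarily to the $i^{\text{th}}$ level of the common iterate. As $\cN$ is an $\alpha$-core, $\pi=\pi'\circ k$. However, $\pi(\alpha)=\alpha<k(\alpha)$.
\end{proof}

\begin{corollary}\label{noclub}
No club in $\kappa^+$ that belongs to $M$ is a subset of $C_U$.
\end{corollary}
\begin{proof}
We first show that for every $\alpha\in I$, every club $\Gamma\s\alpha^+$ contains a free ordinal of cofinality $\alpha$. Otherwise, the least counterexample $(\alpha,\Gamma)$ is lightface. Then $Y^\alpha_{<\alpha}\cap\alpha^+\in\Gamma$, contradicting Lemma~\ref{free}. So the same holds in $M$ at $\kappa$, and a free ordinal of cofinality $\kappa$ is not in $C_U$.
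\end{proof}

\begin{lemma}\label{unique}
There is a club $C^*\s C_U$ such that for every $\beta\in C^*$ of cofinality $\kappa$, the only local measure at $\beta$ is $U\cap H_\beta$.
\end{lemma}
\begin{proof}
For club many $\beta\in C_U$, there is an elementary submodel of $\mathrm L_{\kappa^{+\omega}}[U]$ of size $\kappa$ that contains $U$ and meets $H(\kappa^+)$ in $H_\beta$. Its collapse $\cN$ is a premodel whose measure is $W:=U\cap H_\beta$. Suppose that $\cf(\beta)=\kappa$ and that $u\ne W$ is a local measure at $\beta$. Fix $X\in u\setminus W$.

Let $\lambda:=\kappa^{++}$, and fix a stationary and co-stationary $B\s\lambda$. Iterate $\cN$ for $\lambda$ steps, applying the image of $u$ at the stages in $B$ and the image of $W$ at the other stages. By Lemma~\ref{mixed}, the result is an iterable premodel $\cN'$. Let $X'\s\lambda$ be the image of $X$. The critical points $\langle\kappa_\iota\mid\iota<\lambda\rangle$ enumerate a club in $\lambda$, and $\kappa_\iota\in X'$ iff $\iota\in B$. So $X'$ is stationary and co-stationary.

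On the other hand, $X'$ belongs to the $(\lambda^+)^{\text{th}}$ iterate of $\cN'$. By Fact~\ref{kunen}, $X'\in\mathrm L[F_{\lambda^+}]\s\mathrm L[F_\lambda]$, so $F_\lambda$ contains either $X'$ or its complement. This is a contradiction.
\end{proof}

From now on, $C^*$ is the least such club, so that it is lightface.

\section{Interlude on labelled sets}\label{seclabel}
\begin{defn}
A \emph{labelled set} is a function $p$ whose domain is a set of ordinals, with $p(\delta)\s\omega\times\delta$ for all $\delta\in\dom(p)$. Given also $n<\omega$, a set of ordinals $C$ and a limit ordinal $\beta$, define by downward recursion:
\begin{align*}
X_n&:=C\cap\dom(p)\cap\beta,\\
X_k&:=\{\gamma\in\dom(p)\cap\beta\mid\sup\{\delta\in X_{k+1}\mid(k,\gamma)\in p(\delta)\}=\beta\}\quad\text{for }k<n.
\end{align*}
Let $\dec_n(p,C,\beta):=X_0$. It depends only on $n$, $\beta$, $p\mathbin{\upharpoonright}\beta$ and $C\cap\beta$.
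\end{defn}

\begin{lemma}\label{obstruction}
Suppose that $N$ is a transitive set of height $\Omega$, $p\s N$ is a labelled set, $\dom(p)$ and $C$ are closed and unbounded in $\Omega$, and $(N,{\in},p,C)\models\zfc^-$. Let $n<\omega$ and $\alpha<\Omega$. Then there is a closed unbounded $\Gamma\s\acc(C\cap\dom(p))$, definable in this structure, such that for no $\beta\in\Gamma$ is $\dec_n(p,C,\beta)$ a cofinal subset of $\beta$ of order type $\alpha$.
\end{lemma}
\begin{proof}
Let $X_n,\dots,X_0$ be the sets computed at $\Omega$. They are definable. For $\eta<\Omega$, let $f(\eta)$ be the least ordinal above $\eta$ such that for all $k<n$ and $\gamma\le\eta$, the set $\{\delta\in X_{k+1}\mid(k,\gamma)\in p(\delta)\}$ either is included in $f(\eta)$, or is unbounded in $\Omega$ and meets the interval $(\eta,f(\eta))$. By collection, $f(\eta)<\Omega$.

If $\beta$ is closed under $f$, then by downward induction the $k^{\text{th}}$ set computed at $\beta$ is $X_k\cap\beta$. So $\dec_n(p,C,\beta)=X_0\cap\beta$. There is at most one $\beta$ for which $X_0\cap\beta$ is cofinal in $\beta$ and has order type $\alpha$. Let $\Gamma$ consist of all sufficiently large closure points of $f$ in $\acc(C\cap\dom(p))$.
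\end{proof}

The next notion produces labelled sets with a prescribed decoding.

\begin{defn}
A \emph{nested system} on a set of ordinals $C$ is a matrix $\langle A_n(\beta)\mid\beta\in C,\,n<\omega\rangle$ such that for all $\beta\in C$ and $n<\omega$:
\begin{enumerate}
\item[(A1)] $A_n(\beta)\s A_{n+1}(\beta)$, and $\bigcup_{k<\omega}A_k(\beta)=C\cap\beta$;
\item[(A2)] if $\gamma\in A_n(\beta)$, then $A_n(\beta)\cap\gamma=A_n(\gamma)$;
\item[(A3)] if $\gamma\in A_{n+1}(\beta)$, then $A_n(\beta)\cap\gamma\s A_n(\gamma)$.
\end{enumerate}
We write $\bar A_n(\beta):=A_n(\beta)\cup\{\beta\}$ and $\ell(\beta):=\{(k,\gamma)\mid k<\omega,\ \gamma\in A_k(\beta)\}$.
\end{defn}

\begin{lemma}\label{decoding}
Given a nested system on $C$, suppose that $\beta\in C$ is a limit ordinal and $A_0(\beta)$ is cofinal in $\beta$. Suppose that $p$ is a labelled set and $C'$ is a set of ordinals such that $C'\cap\dom(p)\cap\beta=A_n(\beta)$, and $p(\delta)=\ell(\delta)$ for all $\delta\in A_n(\beta)$. Then $\dec_n(p,C',\beta)=A_0(\beta)$.
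\end{lemma}
\begin{proof}
We show that $X_k=A_k(\beta)$, by downward induction on $k\le n$. For the inductive step, we have to verify that $\gamma\in A_k(\beta)$ iff $\gamma\in A_k(\delta)$ for cofinally many $\delta\in A_{k+1}(\beta)$. The forward implication is (A3). For the converse, pick $\gamma'\in A_k(\beta)$ above $\gamma$, and then $\delta\in A_{k+1}(\beta)$ above $\gamma'$ with $\gamma\in A_k(\delta)$. By (A3), $\gamma'\in A_k(\delta)$. So, by (A2), $\gamma\in A_k(\delta)\cap\gamma'=A_k(\gamma')\s A_k(\beta)$.
\end{proof}

\begin{lemma}\label{extendsystem}
Given a nested system on $C$, let $\beta$ be an ordinal above all elements of $C$.
\begin{enumerate}
\item Suppose that $C$ has a maximum or has countable cofinality, and let $\delta\in C$. Then there is a sequence $\langle\delta_n\mid n<\omega\rangle$ in $C$ with $\delta_0=\delta$ such that setting $A_n(\beta):=\bar A_n(\delta_n)$ yields a nested system on $C\cup\{\beta\}$.
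\item Suppose that $B$ is a cofinal subset of $C$ with no maximum, and $\gamma\in A_0(\gamma')$ for all $\gamma<\gamma'$ in $B$. Then setting $A_n(\beta):=\bigcup_{\gamma\in B}A_n(\gamma)$ yields a nested system on $C\cup\{\beta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a nondecreasing cofinal sequence in $C$ that starts with $\delta$. By (A1), after repeating each term finitely many times, we may assume that $\delta_n\in\bar A_n(\delta_{n+1})$ for all $n$. By (A1) and (A2), it follows that $\bar A_n(\delta_m)\s\bar A_n(\delta_{m+1})$ whenever $m\le n$. So the sets $A_n(\beta)$ increase with $n$, and their union includes $\bar A_n(\delta_m)$ for all $m\le n$, and hence is $C$. Clause~(A2) is inherited from $\delta_n$. For (A3), if $\gamma\in\bar A_{n+1}(\delta_{n+1})$, then
$$A_n(\beta)\cap\gamma\s A_n(\delta_{n+1})\cap\gamma\s A_n(\gamma).$$

(2) By (A1) and (A2), $A_n(\beta)\cap\gamma=A_n(\gamma)$ for all $\gamma\in B$ and $n<\omega$. So each clause at $\beta$ follows from the same clause at large enough elements of $B$.
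\end{proof}

\section{Ketonen's question, revisited}\label{secmodel}
We keep the assumptions and notation of Section~\ref{seclocal}. The model is obtained by a product of two posets. The first destroys measurability, and the second adds the ultrafilter.

\subsection{The first building block}
\begin{defn}\label{defQ}
For $\alpha\in I$ and $n<\omega$, the poset $\bQ^n_\alpha$ consists of all labelled sets $q$ such that $\dom(q)$ is a nonempty closed bounded subset of $\alpha^+$, and for every $\beta\in\acc(\dom(q))$:
\begin{enumerate}
\item $\beta\notin S_\alpha$;
\item if $\beta\in E_\alpha$, $\cf(\beta)=\alpha$ and $u$ is a local measure at $\beta$, then $\dec_n(q,C_u,\beta)$ is a cofinal subset of $\beta$ of order type $\alpha$.
\end{enumerate}
It is ordered by end-extension. We write $m(q):=\max(\dom(q))$.

Let $\bQ_\alpha$ be the lottery sum of $\langle\bQ^n_\alpha\mid n<\omega\rangle$, and let $\bP$ be the Easton-support product of $\langle\bQ_\alpha\mid\alpha\in I\rangle$. So the support of a condition is bounded below every inaccessible cardinal, $\kappa$ included.
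\end{defn}

Note that $|\bQ_\alpha|=\alpha^+$, that $|\bP|=\kappa$, and that $\bP$ is lightface. A condition $q\in\bQ^n_\alpha$ may be extended by any single ordinal in $(m(q),\alpha^+)$, carrying any label. For a cardinal $\lambda$, we factor $\bP$ as $\bP_{<\lambda}\times\bP_{\ge\lambda}$.

For $i<\kappa$, say that $p\in\bP$ is \emph{$i$-long} iff $m(p(\alpha))\ge\sup(Y^\alpha_i\cap\alpha^+)$ for all $\alpha\in\supp(p)$. Every condition has an $i$-long extension with the same support. This notion is uniformly definable from $i$ in $\cH_{i'}$, for $i'>i$.

\begin{lemma}\label{limit}
Suppose that $\lambda<\kappa$ is an infinite cardinal, $\tau\le\lambda$ is a limit ordinal, and $\langle p_i\mid i<\tau\rangle$ is a decreasing sequence of elements of $\bP_{\ge\lambda}\cap Y^\lambda_{<\tau}$. If $p_{i+1}$ is $i$-long for all large enough $i<\tau$, then the sequence has a lower bound.
\end{lemma}
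\begin{proof}
The union of the supports is an Easton set, so it suffices to find a lower bound at each coordinate. Let $i<\tau$ and $\alpha\in\supp(p_i)$, and write $Y:=Y^\alpha_{<\tau}$. As $\alpha\ge\lambda$, all terms of the sequence are in $Y$.

We claim that $\alpha\in Y$. If not, let $\alpha^*\le\kappa$ be the least ordinal of $Y$ above $\alpha$, so that $Y\cap\alpha^*=\alpha$. Then $\alpha^*$ is regular, since otherwise $Y$ would be cofinal in it. It is not a successor cardinal, since $\alpha$ is a cardinal and the predecessor of $\alpha^*$ would be in $Y$. So $\alpha^*$ is inaccessible. But then $\sup(\supp(p_i)\cap\alpha^*)$ is an element of $Y$ in the interval $[\alpha,\alpha^*)$, a contradiction.

By Lemma~\ref{free}, $\beta:=Y\cap\alpha^+$ is free. For $i\le i'<\tau$, the ordinal $m(p_{i'}(\alpha))$ is in $Y$, and hence is below $\beta$. By longness, these ordinals converge to $\beta$. So $\bigcup_{i\le i'<\tau}p_{i'}(\alpha)\cup\{(\beta,\emptyset)\}$ is a condition.
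\end{proof}

\begin{lemma}\label{distributive}
For every infinite regular $\lambda<\kappa$, $\bP_{\ge\lambda}$ is $\lambda$-distributive.
\end{lemma}
\begin{proof}
Otherwise, take the least triple $(\lambda,p_0,\langle D_i\mid i<\lambda\rangle)$ such that the $D_i$ are dense open in $\bP_{\ge\lambda}$ and no extension of $p_0$ lies in all of them. It is lightface. Let $p_{i+1}$ be the least $i$-long extension of $p_i$ in $D_i$. At a limit $\tau\le\lambda$, let $p_\tau$ be the least condition extending all earlier ones. For $i<\lambda$, the recursion up to $i$ is definable in $\cH_i$ from $i$, so $p_i\in Y^\lambda_i$. Thus Lemma~\ref{limit} shows that all limit steps can be carried out. The condition $p_\lambda$ gives a contradiction.
\end{proof}

In $M$, we have $j(\bP)=\bP\times\bQ_\kappa\times\bT$, where $\bT:=j(\bP)_{\ge\kappa^+}$, and $j(p)=(p,1,1)$ for $p\in\bP$. By elementarity, in $M$, the poset $\bQ_\kappa\times\bT$ is $\kappa$-distributive and $\bT$ is $\kappa^+$-distributive.

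\begin{corollary}\label{firstext}
Let $G\s\bP$ be generic over $V$.
\begin{enumerate}
\item For regular $\lambda<\kappa$, every $\lambda$-sequence of ordinals in $V[G]$ belongs to $V[G\cap\bP_{<\lambda}]$. Cofinalities and $\gch$ are preserved.
\item Suppose that $\alpha<\kappa$ is Mahlo, $x\in V$ is a family of at most $\alpha$ many subsets of $\alpha$, and $w\in V[G]$ is a subset of $x$. Suppose that for every $y\s x$ of size less than $\alpha$ there is $\xi<\alpha$ with $w\cap y=\{X\in y\mid\xi\in X\}$. Then $w\in V$.
\item $\kappa$ is weakly compact in $V[G]$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) As $|\bP_{<\lambda}|\le\lambda$, such a sequence has a $\bP_{<\lambda}$-name of size $\lambda$ in the extension by $\bP_{\ge\lambda}$. By Lemma~\ref{distributive}, we may take this name in $V$. Preservation of cofinalities and of $\gch$ now follows as for Easton's forcing.

(2) Enumerate $x$ in $V$, and view $w$ as a subset of $\alpha$. Its proper initial segments are in $V$, and it lies in $V[G\cap\bP_{<\alpha}]$. As $\alpha$ is Mahlo, the square of $\bP_{<\alpha}$ has the $\alpha$-c.c., so Fact~\ref{fresh} applies.

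(3) By (1), $\kappa$ is inaccessible. Let $G'\s\bQ_\kappa\times\bT$ be generic over $V[G]$, and lift $j$ to an embedding from $V[G]$ to $M[G\times G']$. Then every $\kappa$-tree of $V[G]$ with underlying set $\kappa$ has a cofinal branch in $M[G\times G']$. By (1) applied in $M$, this branch is in $M[G]\s V[G]$.
\end{proof}

For $\alpha\in I$, the filter $G$ selects a summand $\bQ_\alpha^{n_\alpha}$ and adds a labelled set $g_\alpha$ whose domain is a club in $\alpha^+$. It satisfies both clauses of Definition~\ref{defQ} with $n=n_\alpha$. For inaccessible $\alpha\le\kappa$, let
$$\mathfrak A_\alpha:=(V[G]_\alpha,\ {\in},\ V_\alpha,\ \langle e_\xi,n_\xi,g_\xi\mid\xi\in I\cap\alpha\rangle).$$

\subsection{The second building block}
We now add a sequence of elements of $\prod_{n<\omega}\bQ^n_\kappa$ that decreases modulo finite sets and meets the dense sets of $M$. The information to be decoded is placed on $C_U$. The next lemma shows that the dense sets can be met without disturbing it.

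\begin{lemma}\label{meet}
Suppose that $q\in\bQ^n_\kappa$ and $D\in M$ is a dense open subset of $\bQ_\kappa$. Then there is $q'\le q$ in $D$ with $\dom(q')\cap C_U=\dom(q)\cap C_U$.
\end{lemma}
\begin{proof}
In $M$, for every $\xi\in(m(q),\kappa^+)$, pick $q_\xi\in D$ extending $q\cup\{(\xi,\emptyset)\}$. The limit ordinals above $m(q)$ that are closed under $\xi\mapsto m(q_\xi)$ form a club in $M$. By Corollary~\ref{noclub}, one of them, say $\gamma$, is not in $C_U$. As $C_U$ is closed, there is $\xi\in(m(q),\gamma)$ with $[\xi,\gamma)\cap C_U=\emptyset$. Let $q':=q_\xi$.
\end{proof}

\begin{defn}
A condition $s$ in the poset $\bS$ consists of a nonempty closed bounded set $C^s\s C^*$, a nested system $\langle A_n(\beta)\mid\beta\in C^s,\,n<\omega\rangle$, and conditions $q^n_\beta\in\bQ^n_\kappa$, such that for all $\beta\in C^s$ and $n<\omega$:
\begin{enumerate}
\item[(S1)] $\dom(q^n_\beta)\cap C_U=\bar A_n(\beta)$ and $q^n_\beta(\beta)=\ell(\beta)$;
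\item[(S2)] $q^n_\beta\le q^n_\gamma$ for all $\gamma\in A_n(\beta)$;
\item[(S3)] $m(q^n_\gamma)<\beta$ for all $\gamma\in C^s\cap\beta$.
\end{enumerate}
The order is end-extension. The \emph{top} of $s$ is $\max(C^s)$.

Let $\bR:=\bS\times\bT$, regarded as a forcing over $V$.
\end{defn}

The poset $\bS$ is nonempty: take $C^s=\{\beta\}$ and $q^n_\beta=\{(\beta,\emptyset)\}$ for any $\beta\in C^*$. The poset $\bR$ is lightface, and it has size $\kappa^+$ since $|j(\kappa)|=\kappa^+$.

\begin{lemma}\label{extendS}
\leavevmode
\begin{enumerate}
\item Suppose that $s\in\bS$, $\delta\in C^s$, and $D\in M$ is dense open in $\bQ_\kappa$. For all large enough $\beta\in C^*$, $s$ has an extension with top $\beta$ in which $A_0(\beta)=\bar A_0(\delta)$ and $q^n_\beta\in D$ for all $n<\omega$.
\item Every decreasing $\omega$-sequence in $\bS$ has a lower bound.
\item Suppose that $\tau\le\kappa$ is a limit ordinal and $\langle s_i\mid i<\tau\rangle$ is a decreasing sequence with tops $\beta_i$. Suppose that $\beta_i\in A_0(\beta_{i'})$ and $|A_0(\beta_i)|<\kappa$ for all $i<i'<\tau$, and that $\beta:=\sup_{i<\tau}\beta_i$ is not in $S_\kappa$. Then there is a lower bound with top $\beta$ in which $A_0(\beta)=\bigcup_{i<\tau}A_0(\beta_i)$.
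\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\beta\in C^*$ be above $m(q^n_\gamma)$ for all $\gamma\in C^s$ and $n<\omega$. Extend the nested system to $C^s\cup\{\beta\}$ by Lemma~\ref{extendsystem}(1), and let $q^n_\beta:=q^n_{\delta_n}\cup\{(\beta,\ell(\beta))\}$. This is a condition in $\bQ^n_\kappa$, since $\beta$ is an isolated point of its domain. Clauses (S1)--(S3) hold, and they still hold after we extend each $q^n_\beta$ into $D$ by Lemma~\ref{meet}.

(2) We may assume that the tops are strictly increasing. Let $\beta$ be their supremum. By (S3), $\beta$ is above all ordinals $m(q^n_\gamma)$ occurring in the sequence. Now define $A_n(\beta)$ and $q^n_\beta$ as in (1).

(3) Extend the nested system by Lemma~\ref{extendsystem}(2), and let
$$q^n_\beta:=\bigcup_{i<\tau}q^n_{\beta_i}\cup\{(\beta,\ell(\beta))\}.$$
By (S2) and (S3), the union is an end-extending one whose domain is a club in $\beta$. Clauses (S1)--(S3) are immediate. It remains to check the requirements of Definition~\ref{defQ} at $\beta$. The first holds by assumption. For the second, suppose that $\cf(\beta)=\kappa$ and $u$ is a local measure at $\beta$. As $\beta\in C^*$, we have $C_u=C_U\cap\beta$. By (S1), (S2) and Lemma~\ref{decoding}, $\dec_n(q^n_\beta,C_u,\beta)=A_0(\beta)$. This set is cofinal in $\beta$ and its proper initial segments have size less than $\kappa$. So its order type is $\kappa$.
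\end{proof}

Let $\beta^*:=Y^\kappa_{<\omega}\cap\kappa^+$. It is an element of $E_\kappa$ of cofinality $\omega$, and $H_{\beta^*}=Y^\kappa_{<\omega}\cap H(\kappa^+)$.

\begin{lemma}\label{Rdist}
\leavevmode
\begin{enumerate}
\item $\bR$ is $\kappa$-distributive.
\item Every lightface set $Z\s\kappa^+$ with $\beta^*\in Z$ is stationary in every extension by $\bR$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in\bT$ and $i<\kappa$, we understand ``$t$ is $i$-long'' in the sense of $M$. By \L o\'s's theorem, this is again uniformly definable from $i$ in $\cH_{i'}$, for $i'>i$.

\begin{claim}\label{tail}
Suppose that $\tau\le\kappa$ is a limit ordinal, $\langle t_i\mid i<\tau\rangle$ is a decreasing sequence of elements of $\bT\cap Y^\kappa_{<\tau}$, and $t_{i+1}$ is $i$-long for all large enough $i<\tau$. Then the sequence has a lower bound in $\bT$.
\end{claim}
\begin{proof}
The sequence belongs to $M$. Given $i<\tau$, the least $f:\kappa\to\bP$ with $j(f)(\kappa)=t_i$ is definable in some $\cH_{i'}$, with $i'<\tau$, from ordinals below $\kappa$. So $j(f)$ is definable in $j(\cH_{i'})=(\cH_{i'})^M$ from the same ordinals. Hence $t_i\in(Y^{\kappa^+}_{<\tau})^M$. Now apply Lemma~\ref{limit} in $M$, with $\lambda=\kappa^+$.
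\end{proof}

(1) Otherwise, take the least pair consisting of $r\in\bR$ and dense open sets $\langle D_i\mid\omega\le i<\kappa\rangle$ such that no extension of $r$ lies in all of them. We define a decreasing sequence $\langle(s_i,t_i)\mid i\le\kappa\rangle$, writing $\beta_i$ for the top of $s_i$. At each step we take the least condition that meets the following requirements.
\begin{itemize}
\item For $i\le\omega$, the terms are all equal to one extension of $r$ in which $|A_0(\beta_i)|=1$.
\item For $\omega\le i<\kappa$, $(s_{i+1},t_{i+1})$ is in $D_i$, $t_{i+1}$ is $i$-long, $\beta_{i+1}>Y^\kappa_i\cap\kappa^+$, and $A_0(\beta_{i+1})=\bar A_0(\beta_i)$.
\item For limit $\tau\in(\omega,\kappa]$, $\beta_\tau=\sup_{i<\tau}\beta_i$ and $A_0(\beta_\tau)=\bigcup_{i<\tau}A_0(\beta_i)$.
\end{itemize}
The first step is possible by Lemma~\ref{extendS}(1), with $\delta$ the minimum of $C^s$. For a successor step, first extend into $D_i$, then lengthen the $\bT$-coordinate and apply the same lemma with $\delta=\beta_i$.

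Consider a limit $\tau\in(\omega,\kappa]$. For $i<\tau$, we have $(s_i,t_i)\in Y^\kappa_i$ and $|A_0(\beta_i)|<\kappa$. Therefore,
$$\sup_{i<\tau}\beta_i=Y^\kappa_{<\tau}\cap\kappa^+=(\kappa^+)^{\cN^\kappa_\tau}.$$
As $\cN^\kappa_\tau$ is a $\kappa$-core of type $\tau\ne\omega$, Lemma~\ref{cores} shows that this ordinal is not in $S_\kappa$. So the required lower bound exists, by Claim~\ref{tail} and by Lemma~\ref{extendS}(3) applied to $\langle s_i\mid\omega\le i<\tau\rangle$. The condition $(s_\kappa,t_\kappa)$ gives a contradiction.

(2) Otherwise, take the least pair $(r_0,\dot\Gamma)$ such that $\dot\Gamma$ is a nice name and $r_0$ forces it to be a club disjoint from $Z$. This pair is lightface. For $i<\omega$, let $(r_{i+1},\gamma_i)$ be the least pair such that $r_{i+1}\le r_i$, the $\bT$-coordinate of $r_{i+1}$ is $i$-long, $\gamma_i>Y^\kappa_i\cap\kappa^+$, and $r_{i+1}\Vdash\gamma_i\in\dot\Gamma$. All these pairs are in $Y^\kappa_{<\omega}$, so $\sup_{i<\omega}\gamma_i=\beta^*$. By Claim~\ref{tail} and Lemma~\ref{extendS}(2), the $r_i$ have a lower bound. It forces that $\beta^*\in\dot\Gamma\cap Z$, a contradiction.
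\end{proof}

\subsection{Application}
\begin{thm}\label{main}
Suppose that $V=\mathrm L[U]$, where $U$ is a normal measure over $\kappa$. Let $G\times K\s\bP\times\bR$ be generic. Then $V':=V[G\times K]$ has the same cofinalities as $V$, it satisfies $\gch$, and all of the following hold:
\begin{enumerate}
\item in $V'$, $\kappa$ is weakly compact and carries a uniform indecomposable ultrafilter;
\item in $V'$, no $\alpha\le\kappa$ is faintly baby measurable;
\item if $\mu$ is measurable in an outer model $V''$ of $V'$, then $V''$ has a $\rho$-model for some $\rho<\mu$;
\item in $V'$, Player~II has no winning strategy in the Welch game of length $\omega+1$ over $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
As $|\bP|=\kappa$ and $\bR$ is $\kappa$-distributive, $V'$ and $V[G]$ have the same $\kappa$-sequences of ordinals, and hence the same $H(\kappa^+)$. Together with $|\bR|=\kappa^+$ and Corollary~\ref{firstext}, this shows that cofinalities and $\gch$ are preserved, and that $\kappa$ is weakly compact in $V'$.

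\begin{claim}
In $V'$, $\kappa$ carries a uniform indecomposable ultrafilter.
\end{claim}
\begin{proof}
The filter $K$ gives a club $C\s\kappa^+$, a matrix $\langle q^n_\beta\mid\beta\in C,\,n<\omega\rangle$, and a generic filter $K_1\s\bT$. For $\beta\in C$ and a $\bP$-name $\dot X\in V$ for a subset of $\kappa$, let $a_\beta(\dot X)$ be the set of all $n<\omega$ for which there are $p\in G$ and $t\in K_1$ such that, in $M$,
$$(p,q^n_\beta,t)\Vdash_{j(\bP)}\kappa\in j(\dot X).$$
As $j(p)=(p,1,1)$ for all $p\in G$, this set depends only on the interpretation $X$ of $\dot X$. So we denote it by $a_\beta(X)$. For the same reason, and as $G$ and $K_1$ are filters,
$$a_\beta(X\cap X')=a_\beta(X)\cap a_\beta(X'),\quad a_\beta(\emptyset)=\emptyset,\quad a_\beta(\kappa\setminus\eta)=\omega\text{ for all }\eta<\kappa.$$
By (A1) and (S2), if $\gamma<\beta$ are in $C$, then $a_\gamma(X)\setminus a_\beta(X)$ is finite. Fix a nonprincipal ultrafilter $\cV$ over $\omega$. It follows that
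$$\cU:=\{X\s\kappa\mid\exists\beta\in C\,(a_\beta(X)\in\cV)\}$$
is a proper filter containing all final segments of $\kappa$.

Let $f:\kappa\to\mu$ with $\mu<\kappa$, and fix a $\bP$-name $\dot f\in V$ for it that is forced to be a function from $\kappa$ to $\mu$. In $M$, let $D$ be the set of $(q,t)\in\bQ_\kappa\times\bT$ such that, for densely many $p\in\bP$, $(p,q,t)$ decides $j(\dot f)(\kappa)$. As $\bQ_\kappa\times\bT$ is $|\bP|$-distributive in $M$, $D$ is dense open. As $\bT$ is $|\bQ_\kappa|$-distributive in $M$, the section $D_t:=\{q\mid(q,t)\in D\}$ is dense open for densely many $t$. Fix such a $t$ in $K_1$.

By Lemma~\ref{extendS}(1) and genericity, there is $\beta\in C$ with $q^n_\beta\in D_t$ for all $n$. By the genericity of $G$, for each $n$ there is $\xi_n<\mu$ with $n\in a_\beta(f^{-1}\{\xi_n\})$. Thus $a_\beta(f^{-1}\{\xi_n\mid n<\omega\})=\omega$, and $f$ has countable range on a set in $\cU$. When $\mu=2$, we get that $a_\beta(f^{-1}\{0\})\cup a_\beta(f^{-1}\{1\})=\omega$, so one of the two fibers is in $\cU$. Hence $\cU$ is an ultrafilter, and it is uniform and indecomposable.
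\end{proof}

\begin{claim}
Clause~(2) holds.
\end{claim}
\begin{proof}
Suppose that $\alpha\le\kappa$ is faintly baby measurable. By coding $\mathfrak A_\alpha$ as a subset of $\alpha$, we find a transitive $N$ with $\mathfrak A_\alpha\in N$ and an $N$-measure $u$ over $\alpha$ such that $(N,{\in},u)\models\zfc^-$. Replacing $N$ by $H(\alpha^+)^N$, we may assume that $\alpha$ is the largest cardinal of $N$. By separation, $u$ is amenable. Let $\Omega$ be the height of $N$.

Form $\mathfrak A_\alpha^*$ as in Fact~\ref{ultrapower}. Let $V^*$ be its interpretation of the predicate $V_\alpha$, and let $E^*$, $H^*_\beta$, $n$ and $g^*$ be its versions of $E_\alpha$, $H^\alpha_\beta$, $n_\alpha$ and $g_\alpha$. Then $n$ is a standard integer, and $\Omega$ is the successor of $\alpha$ both in $\mathfrak A_\alpha^*$ and in $V^*$. The sets $E^*$ and $\dom(g^*)$ are closed and unbounded in $\Omega$. All these objects are definable over $(N,{\in},u)$.

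Let $x\in H(\alpha^+)^{V^*}$. Then $u\cap x\in N$. As $u$ is $\alpha$-complete for sequences in $N$, Corollary~\ref{firstext}(2) and \L o\'s's theorem give $u\cap x\in V^*$. So, by collection, the definable set
$$C:=\{\gamma\in E^*\mid\forall x\in H^*_\gamma\,(u\cap x\in H^*_\gamma)\}$$
is closed and unbounded in $\Omega$. For $\beta\in C$, the set $w:=u\cap H^*_\beta$ belongs to $V^*$. There it is a local measure at $\beta$ with $C_w=C\cap\beta$.

By Definition~\ref{defQ}(2) and \L o\'s's theorem, for every $\beta\in\acc(C\cap\dom(g^*))$ with $\cf^N(\beta)=\alpha$, the set $\dec_n(g^*,C,\beta)$ is cofinal in $\beta$ and has order type $\alpha$. This contradicts Lemma~\ref{obstruction}, since the $\alpha^{\text{th}}$ element of the set $\Gamma$ given there has cofinality $\alpha$ in $N$.
\end{proof}

\begin{claim}\label{outer}
Clause~(3) holds.
\end{claim}
\begin{proof}
Work in $V''$. Let $U'$ be a normal measure over $\mu$, with ultrapower map $k:V''\to M''$. Suppose that there is no $\rho$-model with $\rho<\mu$. Then $\mu\le\kappa$, so $\mu<k(\kappa)$. By Fact~\ref{rhomodel}, $\mathrm L[U']$ and $V^*:=\mathrm L[k(U)]$ have the same $H(\mu^+)$. Denote it by $H^*$, and denote its height by $\Omega$. Then $u:=U'\cap H^*$ is an amenable $H^*$-measure.

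If $\Omega<\mu^+$, then $|u|=\mu$, so $u\in M''$. Then $M''$ has the $\mu$-model $\mathrm L[u]$, and $\mu<k(\mu)$. By elementarity, this contradicts our assumption. So $\Omega=\mu^+$.

Note that $\mu\in k(I)$. Let $E^*$, $H^*_\beta$, $n$ and $g^*$ be the objects at coordinate $\mu$ given by $k(\langle e_\xi,n_\xi,g_\xi\mid\xi\in I\rangle)$, and define a club $C\s\Omega$ from $u$ as in the previous claim. For $\beta\in C$, the set $w:=u\cap H^*_\beta$ is a local measure at $\beta$ in $V^*$, with $C_w=C\cap\beta$. An ordinal below $\Omega$ of cofinality $\mu$ also has cofinality $\mu$ in $V^*$. So, by elementarity, for every $\beta\in\acc(C\cap\dom(g^*))$ of cofinality $\mu$, the set $\dec_n(g^*,C,\beta)$ is cofinal in $\beta$ and has order type $\mu$. This contradicts Lemma~\ref{obstruction}, with $N=H(\mu^+)$.
\end{proof}

It remains to prove Clause~(4). Call $\beta\in E_\kappa$ \emph{good} iff $H_\beta[G]$ is a transitive model of $\zfc^-$ and there is an amenable countably complete $H_\beta[G]$-measure over $\kappa$. This has the same meaning in $V[G]$ and in $V'$.

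\begin{claim}\label{notgood}
$\bP$ forces that $\beta^*$ is not good.
\end{claim}
\begin{proof}
Suppose that $u$ witnesses that $\beta^*$ is good in $V[G]$. The model $N:=H_{\beta^*}[G]$ has height $\beta^*$ and contains $\mathfrak A_\kappa$. Form $\mathfrak A_\kappa^*$ as in Fact~\ref{ultrapower}. The domain of its labelled set at $\kappa$ is cofinal in $\beta^*$. Pick in this domain a strictly increasing sequence $\langle\gamma_i\mid i<\omega\rangle$ of ordinals above $\kappa$ that converges to $\beta^*$. Let $\pi_i:\kappa\to\gamma_i$ be the least bijection, so that $\pi_i\in Y^\kappa_{<\omega}$. For each $i<\omega$,
$$\{\xi\in I\mid\otp(\pi_i[\xi])\in\dom(g_\xi)\}\in u.$$
Also, the club $\{\xi\in[\omega,\kappa)\mid Y^\xi_i\cap\kappa=\xi\}$ is definable in $\cH_{i+1}$. So it belongs to $N$, and hence to $u$. By countable completeness, some $\xi$ lies in all of these sets and is so large that every $\pi_i$ is in $Y^\xi_{<\omega}$.

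Now $Y^\xi_{<\omega}\cap\kappa=\xi$. So $\cN:=\cN^\xi_\omega$ is a $\xi$-core of type $\omega$ with $\rho^{\cN}=\xi$, and hence $(\xi^+)^{\cN}\in S_\xi$. The $\gamma_i$ are cofinal in $Y^\xi_{<\omega}\cap\kappa^+$, and the collapsing map sends $\gamma_i$ to $\otp(\pi_i[\xi])$. Thus $(\xi^+)^{\cN}\in\acc(\dom(g_\xi))$, contradicting Definition~\ref{defQ}(1).
\end{proof}

\begin{claim}\label{good}
In $V'$, if Player~II has a winning strategy in the game of length $\omega+1$, then all ordinals of cofinality $\omega$ in some club in $\kappa^+$ are good.
\end{claim}
\begin{proof}
By a \emph{position} we mean a nonempty finite sequence $s$ of legal moves of Player~I. Let $\sigma(s)$ be the last answer of the strategy to $s$. Since Player~II can move at stage $\omega$, any countably many sets taken from her answers in one infinite play have a nonempty intersection.

Say that $f:\kappa\to\kappa$ is \emph{unbounded at $s$} iff $f^{-1}[\kappa\setminus\eta]\in\sigma(s)$ for all $\eta<\kappa$. The identity is unbounded at every position. There are $s$ and $f$, with $f$ unbounded at $s$, such that for no proper extension $s'$ of $s$ is there $f'$ unbounded at $s'$ with $\{\xi\mid f'(\xi)<f(\xi)\}\in\sigma(s')$. Indeed, otherwise we could build an infinite play that yields an infinite decreasing sequence of ordinals. Fix such $s$ and $f$.

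For all $\beta$ of cofinality $\omega$ in some club, $N:=H_\beta[G]$ is a transitive elementary submodel of $(H(\kappa^+),{\in},\sigma)$ containing $s$ and $f$, and it is the union of an increasing chain of transitive sets $N_i\in N$, for $i<\omega$. Let Player~I continue $s$ by playing, at his $i^{\text{th}}$ further move, the $\kappa$-complete algebra generated by his previous move and $\mathcal P(\kappa)\cap N_i$. Let $U_i$ be the answer of $\sigma$. By elementarity, $U_i\in N$. Put
$$u:=\{X\in\mathcal P(\kappa)\cap N\mid\exists i<\omega\,(f^{-1}[X]\in U_i)\}.$$
This is a countably complete ultrafilter of $\mathcal P(\kappa)\cap N$ containing the final segments. It is amenable, since for $x\in N$, the set $u\cap x$ is computed from $f$, $x$ and any late enough $U_i$.

Finally, let $h\in N$ be regressive, and take $i$ such that $N_i$ contains all fibers of $h\circ f$ and the set $\{\xi\mid h(f(\xi))<f(\xi)\}$. The latter set is in $U_i$. By the choice of $s$ and $f$, the function $h\circ f$ is bounded on a set in $U_i$. By $\kappa$-completeness, one of its fibers is in $U_i$. So $h$ is constant on a set in $u$.
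\end{proof}

Let $Z$ be the set of $\beta\in E_\kappa$ of cofinality $\omega$ such that $\bP$ forces that $\beta$ is not good. It is lightface, and it contains $\beta^*$ by Claim~\ref{notgood}. By Lemma~\ref{Rdist}(2), $Z$ is stationary in $V[K]$. As $|\bP|=\kappa$, it remains stationary in $V'$. Clause~(4) now follows from Claim~\ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Let $T$ be the theory $\zfc$ + ``there is a measurable cardinal''. If $T$ is consistent, then so is $T$ + ``$T$ has no transitive set model''. Passing to an inner model, we may also assume that $V=\mathrm L[U]$. Let $V'$ be the model of Theorem~\ref{main}. There are no inaccessible cardinals above $\kappa$, so Clauses (2) and (3) of Theorem~\ref{thma} hold.

Suppose that $\mu$ is measurable in an outer model $V''$ of $V'$. By Theorem~\ref{main}(3), $V''$ has a $\rho$-model $\mathrm L[W]$ with $\rho<\mu$. Then $\mathrm L_\mu[W]$ is a transitive set model of $T$. By Shoenfield's absoluteness theorem, $V$ has such a model as well, a contradiction.
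\end{proof}

\begin{remark}
Over an arbitrary ground model $\mathrm L[U]$, Theorem~\ref{main}(3) says that an outer model of $V'$ with a measurable cardinal contains $0^\dagger$. So no set-forcing extension of $V'$ has a measurable cardinal.
\end{remark}

\section{Extending Ketonen's theorem}\label{seczfc}
We now work in $\zfc$. As in \cite[\S5.1]{RYY}, we start from two classical results.

\begin{fact}[{Kanamori \cite[Corollary~2.6]{Kan76}; Silver \cite[Lemma~2]{Sil}}]\label{silver}
Suppose that an inaccessible cardinal $\kappa$ carries a uniform indecomposable ultrafilter. Then it carries such an ultrafilter $\cU$ for which every regressive function is bounded on a set in $\cU$. Moreover, there is $\varphi:\kappa\to\omega$ such that every function on $\kappa$ with fewer than $\kappa$ values agrees, on a set in $\cU$, with $h\circ\varphi$ for some function $h$ on $\omega$.
\end{fact}

\begin{thm}\label{lower}
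Suppose that $\kappa$ is weakly compact and carries a uniform indecomposable ultrafilter. Then there is a club $\mathcal C\s[H(\kappa^+)]^\kappa$ of transitive elementary submodels of $H(\kappa^+)$ with the following property. For every $N\in\mathcal C$ with ${}^\omega N\s N$, and every finite fragment $T$ of $\zfc^-$ in the language with one additional predicate, there is an $N$-measure $u$ over $\kappa$ such that $(N,{\in},u)\models T$.
\end{thm}
\begin{proof}
Fix $\cU$ and $\varphi$ as in Fact~\ref{silver}, and let $\cV:=\{b\s\omega\mid\varphi^{-1}[b]\in\cU\}$. For a sequence $\vec X=\langle X_m\mid m<\omega\rangle$ of subsets of $\kappa$, let $\nabla\vec X:=\{\xi<\kappa\mid\xi\in X_{\varphi(\xi)}\}$. Let $\mathfrak B$ be the ultrapower of $(H(\kappa^+),{\in})$ by $\cV$, expanded by the predicate $\bar U:=\{[\vec X]\mid\nabla\vec X\in\cU\}$.

In $\mathfrak B$, $\bar U$ is an ultrafilter over the image of $\kappa$ that contains all final segments. It is also normal. Indeed, if each $f_m:\kappa\to\kappa$ is regressive, then so is $\xi\mapsto f_{\varphi(\xi)}(\xi)$. So this function agrees with some $h\circ\varphi$ on a set in $\cU$, and then $[\langle f_m^{-1}\{h(m)\}\mid m<\omega\rangle]\in\bar U$.

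The next claim is Ketonen's amenability lemma (see \cite[\S5.1]{RYY}). We include a proof.

\begin{claim}\label{amenable}
For every $\mathcal A\s\mathcal P(\kappa)$ of size $\kappa$, there are sets $u_m\s\mathcal A$, for $m<\omega$, such that for every $\vec X\in{}^\omega\mathcal A$, $\nabla\vec X\in\cU$ iff $\{m\mid X_m\in u_m\}\in\cV$.
\end{claim}
\begin{proof}
Let $\langle B_i\mid i<\kappa\rangle$ enumerate $\mathcal A$ injectively. For every $\eta<\kappa$, fix $h_\eta:\omega\to\mathcal P(\eta)$ such that $\{i<\eta\mid\xi\in B_i\}=h_\eta(\varphi(\xi))$ for $\cU$-almost all $\xi$. Color a pair $\eta<\eta'$ by the set $\{m\mid h_\eta(m)=h_{\eta'}(m)\cap\eta\}$, which is in $\cV$. By weak compactness, there is a cofinal homogeneous $J\s\kappa$, say with color $b$. Let $u_m:=\{B_i\mid\exists\eta\in J\,(i\in h_\eta(m))\}$.

Given $\vec X=\langle B_{i_m}\mid m<\omega\rangle$, pick $\eta\in J$ above all $i_m$. Then $\nabla\vec X\in\cU$ iff $\{m\mid i_m\in h_\eta(m)\}\in\cV$. For $m\in b$, we have $i_m\in h_\eta(m)$ iff $X_m\in u_m$.
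\end{proof}

Choose Skolem functions for $\mathfrak B$ at the level of representatives. They are finitary functions on ${}^\omega H(\kappa^+)\s H(\kappa^+)$. Let $\mathcal C$ be the club of all transitive $N\prec H(\kappa^+)$ of size $\kappa$ that are closed under them. Suppose that $N\in\mathcal C$ and ${}^\omega N\s N$, and apply Claim~\ref{amenable} to $\mathcal P(\kappa)\cap N$ to get $\langle u^N_m\mid m<\omega\rangle$. Then
\begin{equation}\label{elem}
\prod_{m<\omega}(N,{\in},u^N_m)/\cV\ \prec\ \mathfrak B.\tag{$*$}
\end{equation}

\begin{claim}
$\mathfrak B\models\zfc^-$.
\end{claim}
\begin{proof}
Only collection and separation need to be checked. An element of $\mathfrak B$ has at most $\kappa^\omega=\kappa$ members. Any $\kappa$ many elements of $\mathfrak B$ are members of a single element, represented by a constant sequence. This gives collection.

For separation, fix a formula $\psi$ and elements $[\vec a]$ and $[\vec z]$. Pick $N\in\mathcal C$ with ${}^\omega N\s N$ and $\vec a,\vec z\in N$. For every $m<\omega$, let
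$$b_m:=\{x\in a_m\mid(N,{\in},u^N_m)\models\psi(x,z_m)\},$$
which is an element of $H(\kappa^+)$. As $N$ is transitive, every member of $[\vec a]$ is represented by a sequence in ${}^\omega N$. By \eqref{elem} and \L o\'s's theorem, the members of $[\vec b]$ are exactly the members $x$ of $[\vec a]$ with $\mathfrak B\models\psi(x,[\vec z])$.
\end{proof}

Now let $N$ and $T$ be as in the statement. By \eqref{elem} and \L o\'s's theorem, for $\cV$-almost all $m$, $u^N_m$ is an $N$-measure over $\kappa$ and $(N,{\in},u^N_m)\models T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Given $A\s\kappa$, pick $N\in\mathcal C$ with $A\in N$ and ${}^{<\kappa}N\s N$. Using a universal $\Sigma_n$-formula, $\Sigma_n$-separation and $\Sigma_n$-collection follow from a finite fragment of $\zfc^-$ in the expanded language. Apply Theorem~\ref{lower} to this fragment.
\end{proof}

One weak form of measurability is not settled here. By \cite{FMZ}, if $2^\kappa=\kappa^+$ and Player~II wins the Welch game of length $\omega+1$, then $\kappa$ carries a precipitous ideal. Theorem~\ref{thma} shows that a positive answer to the next question cannot be reached in that way.

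\begin{q}
Does every weakly compact cardinal with a uniform indecomposable ultrafilter carry a normal precipitous ideal?
\end{q}

\begin{thebibliography}{99}

\bibitem{BJW} A.~Beller, R.~Jensen and P.~Welch, \emph{Coding the universe}, London Math. Soc. Lecture Note Series 47, Cambridge University Press, 1982.

\bibitem{Don} H.-D.~Donder, \emph{Regularity of ultrafilters and the core model}, Israel J. Math. \textbf{63} (1988), 289--322.

\bibitem{FMZ} M.~Foreman, M.~Magidor and M.~Zeman, \emph{Games with filters I}, J. Math. Log. (2024); arXiv:2009.04074.

\bibitem{GS} V.~Gitman and P.~Schlicht, \emph{Between Ramsey and measurable cardinals}, arXiv:2311.12156.

\bibitem{Gol} G.~Goldberg, \emph{Some combinatorial properties of Ultimate $L$ and $V$}, arXiv:2007.04812.

\bibitem{HL} P.~Holy and P.~L\"ucke, \emph{Small models, large cardinals, and induced ideals}, Ann. Pure Appl. Logic \textbf{172} (2021); arXiv:2008.04019.

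\bibitem{HS} P.~Holy and P.~Schlicht, \emph{A hierarchy of Ramsey-like cardinals}, Fund. Math. \textbf{242} (2018), 49--74.

\bibitem{Kan76} A.~Kanamori, \emph{Weakly normal filters and irregular ultrafilters}, Trans. Amer. Math. Soc. \textbf{220} (1976), 393--399.

\bibitem{Kan} A.~Kanamori, \emph{The higher infinite}, second edition, Springer, 2003.

\bibitem{Kun} K.~Kunen, \emph{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic \textbf{1} (1970), 179--227.

\bibitem{LH} C.~Lambie-Hanson, \emph{Squares and narrow systems}, J. Symb. Log. \textbf{82} (2017), 834--859.

\bibitem{LRZ} C.~Lambie-Hanson, A.~Rinot and J.~Zhang, \emph{Squares, ultrafilters and forcing axioms}, arXiv:2401.15693.

\bibitem{Mon} A.~Montalb\'an, \emph{Priority arguments via true stages}, J. Symb. Log. \textbf{79} (2014), 1315--1335.

\bibitem{RYY} A.~Rinot, Z.~You and J.~Yuan, \emph{Ketonen's question and other cardinal sins}, arXiv:2408.01547, version of November 27, 2025.

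\bibitem{She} M.~Sheard, \emph{Indecomposable ultrafilters over small large cardinals}, J. Symb. Log. \textbf{48} (1983), 1000--1007.

\bibitem{Sil} J.~H.~Silver, \emph{Indecomposable ultrafilters and $0^\sharp$}, Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. 25, Amer. Math. Soc., 1974, 357--363.

\end{thebibliography}
\end{document}
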